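\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An upper bound of $2.15^n$ for Simonyi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two set systems $\cA$ and $\cB$ on $n$ points form a recovering pair if, for $A\in\cA$ and $B\in\cB$, the difference $A\setminus B$ alone determines $A$ and the difference $B\setminus A$ alone determines $B$. Simonyi's conjecture states that such a pair satisfies $|\cA||\cB|\le 2^n$. The best upper bound so far is $2.23949^n$, due to Costa. We prove that $|\cA||\cB|\le 2.15^n$. The main tool is a weighted count of the differences, in which the two set systems are read from opposite ends of the ground set.
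\end{abstract}

\section{Introduction}

Let $\cA$ and $\cB$ be nonempty families of subsets of $[n]=\{1,\dots,n\}$. They form a \emph{recovering pair} if for all $A,A'\in\cA$ and $B,B'\in\cB$
$$A\setminus B=A'\setminus B'\Rightarrow A=A',\qquad B\setminus A=B'\setminus A'\Rightarrow B=B'.$$
The product $|\cA||\cB|$ is the \emph{size} of the pair. We study the following problem, also known as the sandglass conjecture.

\begin{conj}[Simonyi \cite{AS}]\label{conj}
Every recovering pair on $[n]$ has size at most $2^n$.
\end{conj}

The power sets of two complementary subsets of $[n]$ attain this value. A pair is \emph{cancellative} if the first implication is required only for $B=B'$ and the second only for $A=A'$. Holzman and K\"orner \cite{HK} bounded the size of cancellative pairs by $2.3264^n$, and Janzer \cite{Janzer} lowered this to $2.2682^n$. Fang and Huang \cite{FH} then proved the bound $2.25^n$ (see \cite{Chang} for another proof). Its base is optimal by a construction of Tolhuizen \cite{Tol}.

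The full recovering property was used by Solt\'esz \cite{Soltesz} to prove $2.284^n$, by Nair and Yazdanpanah \cite{NY} to prove $2.2663^n$, and by Mond, Souza and Versteegen \cite{MSV} to prove $2.2543^n$. Together with \cite{FH}, the main theorem of \cite{MSV} gives $2.2499^n$. The strongest result we know of is the computer-assisted bound $2.23949^n$ of Costa \cite{Costa}. We prove the following.

\begin{thm}\label{main}
If $(\cA,\cB)$ is a recovering pair on $[n]$, then $|\cA||\cB|\le 2.15^n$.
\end{thm}

Several ingredients come from earlier work. Solt\'esz \cite{Soltesz} exploited the fact that there is no room for every $A$ to have many small differences $A\setminus B$. The entropy of $A\setminus B$ for independent random $A$ and $B$ is used in \cite{MSV,Costa}, and our inequalities \eqref{pack} and \eqref{shearer} both appear in \cite{Costa}. The idea of correlating the two random sets is due to Fang and Huang \cite{FH}, who do it by matrix scaling. Conditioning on the past of one sequence and the future of another is familiar from the sum identity of Csisz\'ar and K\"orner \cite{CK}. What we add is Lemma \ref{twoends}, which gains from correlation while keeping the relevant conditional probabilities independent, and the use of members of $\cA$ and $\cB$ to order the ground set.

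In Section \ref{sec:weak} we show that a good choice of the order already gives $\sqrt5^{\,n}<2.2361^n$. In Section \ref{sec:new} we prove Lemma \ref{twoends} and derive a bound that is a sum over the elements of $[n]$. In Section \ref{sec:quant} we estimate the terms of this sum. The numerical work consists of a table with seven rows and the expansion of one polynomial.

\section{Preliminaries and a short proof of a weaker bound}\label{sec:weak}

Logarithms are to base $2$, $H$ denotes entropy and $h$ is the binary entropy function. We write $\bar p=1-p$ and $x^+=\max\{x,0\}$. We will repeatedly use
\begin{equation}\label{gibbs}
h(s)=\inf_{u>0}\big(\log(1+u)-s\log u\big)\qquad(0\le s\le1).
\end{equation}
Throughout, $X\in\cA$ and $Y\in\cB$ are independent and uniformly distributed. The indicators of $i\in X$ and $i\in Y$ are $X_i$ and $Y_i$, and their means are $p_i$ and $q_i$. Put
$$\ell(p,q)=h(p\bar q)+h(q\bar p),\qquad K=\big\{(p,q):|p-\tfrac12|+|q-\tfrac12|\le0.44\big\}.$$
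The first lemma is a standard induction step which goes back to \cite{HK}; see also \cite{Costa}.

\begin{lem}\label{minimal}
Let $c\ge2.15$. Suppose that $(\cA,\cB)$ is a recovering pair on $[n]$ of size greater than $c^n$, and that $n$ is the least integer for which such a pair exists. Then $(p_i,q_i)\in K$ for every $i$.
\end{lem}
\begin{proof}
Keep the members of $\cA$ in which $X_i$ takes its more likely value, do the same in $\cB$, and delete the element $i$. The result is a recovering pair on $n-1$ points, so its size is at most $c^{n-1}$. With $\alpha=|p_i-\frac12|$ and $\beta=|q_i-\frac12|$ this gives
$$\tfrac14+\tfrac12(\alpha+\beta)\le(\tfrac12+\alpha)(\tfrac12+\beta)<1/c<0.47.\qedhere$$
\end{proof}

Since $h''(s)=-1/(s\bar s\ln2)\le-4/\ln2<-5.77$, we have
\begin{equation}\label{quad}
h(p)\le1-2.88(p-\tfrac12)^2=0.28+2.88p\bar p .
\end{equation}
We need a similar estimate for $\ell$.

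\begin{lem}\label{ell}
Let $(p,q)\in K$, $t=(p\bar q+q\bar p)/2$ and $\delta=(p-q)/2$. Then
$$\ell(p,q)\le0.7571+3.474\,t-6.8\,\delta^2.$$
\end{lem}
\begin{proof}
We have $\ell(p,q)=h(t+\delta)+h(t-\delta)$. As $h''$ is concave, the second derivative of this expression in $\delta$ is at most $2h''(t)$. Hence $\ell(p,q)\le2h(t)-\delta^2/(t\bar t\ln2)$. On $K$ we have $t=\frac14-(p-\frac12)(q-\frac12)<0.3$, so $1/(t\bar t\ln2)>6.8$. Finally, \eqref{gibbs} with $u=0.3$ gives $2h(t)\le0.7571+3.474t$.
\end{proof}

\begin{thm}\label{weak}
If $(\cA,\cB)$ is a recovering pair on $[n]$, then $|\cA||\cB|\le\sqrt5^{\,n}$.
\end{thm}
\begin{proof}
Take a counterexample with $n$ minimal. The set $X\setminus Y$ determines $X$, and given $X=A$ it carries the same information as $Y\cap A$. Therefore
\begin{equation}\label{pack}
\log|\cA|+\frac1{|\cA|}\sum_{A\in\cA}H(Y\cap A)=H(X\setminus Y)\le\sum_ih(p_i\bar q_i).
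\end{equation}
Fix an order of $[n]$, and let $y_i$ be the entropy of $Y_i$ given the earlier indicators of $Y$. Then $\sum_iy_i=\log|\cB|$ and $0\le y_i\le h(q_i)$. As in the usual proof of Shearer's inequality, $H(Y\cap A)\ge\sum_{i\in A}y_i$, so
\begin{equation}\label{shearer}
\frac1{|\cA|}\sum_{A\in\cA}H(Y\cap A)\ge\sum_ip_iy_i.
\end{equation}
Now pick $A^*\in\cA$ and put its elements last in the order. Since $Y\setminus A^*$ determines $Y$, we have $y_i=0$ for $i\in A^*$. Thus
$$\log|\cA|+\tfrac12\log|\cB|\le\sum_ih(p_i\bar q_i)+\sum_{i\notin A^*}(\tfrac12-p_i)^+h(q_i).$$
We average over $A^*$ and add the same inequality with $\cA$ and $\cB$ exchanged. This yields $\frac32\log(|\cA||\cB|)\le\sum_iR(p_i,q_i)$, where
$$R(p,q)=\ell(p,q)+(\tfrac12-p)^+\bar p\,h(q)+(\tfrac12-q)^+\bar q\,h(p).$$
By Lemma \ref{minimal}, it is enough to show that $R\le1.74<\frac32\log\sqrt5$ on $K$.

Put $\xi=\frac12-p$ and $\eta=\frac12-q$. Lemma \ref{ell} reads $\ell\le1.6256-1.7(\xi^2+\eta^2)-0.074\xi\eta$. If $\eta\le0$, then $R\le1.6256-1.66\xi^2+\xi^+(\frac12+\xi)<1.73$, and the case $\xi\le0$ is symmetric. Otherwise let $s=\xi+\eta\le0.44$ and $m=\xi\eta\le s^2/4$. By \eqref{quad},
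$$R\le1.6256+\tfrac12s-0.7s^2+(1.326-1.44s)m-5.76m^2.$$
The right side increases with $m$ in this range, so
$$R\le1.6256+\tfrac12s-0.3685s^2-0.36s^3-0.36s^4.$$
This function is concave. At $s=0.37$ its value is below $1.736$ and its derivative lies in $(0,0.01)$. Hence it stays below $1.74$ on $[0,0.44]$.
\end{proof}

\section{The new upper bound}\label{sec:new}

\subsection{Counting the differences from both ends}

In \eqref{pack} we looked only at the typical differences of two independent sets. However, the sets $A\setminus B$ are distinct for distinct $A$ whichever $B$ is used, and small differences are the scarcest. We therefore want to favour those $B$ that meet $A$ heavily. The difficulty is that increasing the intersection at one element may decrease it at others. We deal with this by reading $Y$ from left to right and $X$ from right to left.

\begin{defi}
A triple $(P,Q,w)$ with $P,Q\in[0,1]$ is \emph{admissible} if
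$$(P+Q-1)^+\le w\le\min\{P,Q\}.$$
A \emph{rule} is a function $w(P,Q)$ on $[0,1]^2$ such that $(P,Q,w(P,Q))$ is always admissible.
\end{defi}

The admissible values of $w$ are the possible probabilities for the intersection of two events of probabilities $P$ and $Q$. If $P$ or $Q$ lies in $\{0,1\}$, the only admissible value is $PQ$. We interpret $Ph(w/P)$ as $0$ when $P=0$.

We will set aside a set $J\subseteq[n]$. Each of its elements will contribute a term of the form
$$\tau(p)=\log\tfrac{11}7+p\log\tfrac74.$$

\begin{lem}\label{twoends}
Let $(\cA,\cB)$ be a recovering pair on $[n]$, let $w$ be a rule and let $J\subseteq[n]$. Label the elements outside $J$ by $1,\dots,m$ in any order, and put
$$P_i=\Pr(X_i=1\mid X_{i+1},\dots,X_m),\qquad Q_i=\Pr(Y_i=1\mid Y_1,\dots,Y_{i-1}),$$
and $W_i=w(P_i,Q_i)$. Then
\begin{align}
\log|\cA|&\le\sum_{i=1}^m\Big(h(p_i-\E W_i)-\E\big[P_ih(W_i/P_i)\big]\Big)+\sum_{j\in J}\tau(p_j),\label{sideA}\\
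\log|\cB|&\le\sum_{i=1}^m\Big(h(q_i-\E W_i)-\E\big[Q_ih(W_i/Q_i)\big]\Big)+\sum_{j\in J}\tau(q_j).\label{sideB}
\end{align}
\end{lem}
\begin{proof}
Exchanging the two families and reversing the order turns \eqref{sideA} into \eqref{sideB}, so we only prove \eqref{sideA}.

Choose weights $u_1,\dots,u_m>0$, and let $u_j=4/7$ for $j\in J$. Put $u(D)=\prod_{i\in D}u_i$. For $A\in\cA$, let $Z(A)$ be the sum of $u(D)$ over the \emph{distinct} sets $D$ of the form $A\setminus B$ with $B\in\cB$. By the recovering property no $D$ is counted for two members of $\cA$. Hence $\sum_AZ(A)\le\prod_i(1+u_i)$, and Jensen's inequality gives
\begin{equation}\label{weighted}
\log|\cA|+\E\log Z(X)\le\sum_{i=1}^m\log(1+u_i)+|J|\log\tfrac{11}7.
\end{equation}

For $1\le i\le m+1$ define the random family
$$\cT_i=\big\{(X\setminus B)\cap\{i,\dots,m\}:B\in\cB,\ B\text{ agrees with }Y\text{ on }\{1,\dots,i-1\}\big\},$$
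and let $V_i=\log\sum_{D\in\cT_i}u(D)$. Then $V_i$ depends only on $X_i,\dots,X_m$ and $Y_1,\dots,Y_{i-1}$, and $V_{m+1}=0$. Every member of $\cT_1$ becomes a difference $X\setminus B$ after adding a suitable subset of $X\cap J$. Since the weights on $J$ are less than $1$, it follows that
\begin{equation}\label{start}
\log Z(X)\ge V_1-|X\cap J|\log\tfrac74.
\end{equation}

We now compare $V_i$ with $V_{i+1}$. Condition on $X_{i+1},\dots,X_m$ and $Y_1,\dots,Y_{i-1}$. This fixes $P=P_i$, $Q=Q_i$ and $W=W_i$. As $X$ and $Y$ are independent, the conditional means of $X_i$ and $Y_i$ are $P$ and $Q$. Let $v_0$ and $v_1$ be the values of $V_{i+1}$ for $Y_i=0$ and $Y_i=1$. If one of these cases is impossible, we let the corresponding value be $-\infty$; it will only occur with coefficient zero below.

If $X_i=0$, then $\cT_i$ contains both possible families $\cT_{i+1}$, so $V_i\ge\max\{v_0,v_1\}$. If $X_i=1$, then the element $i$ of the difference records whether $i\in B$, so $2^{V_i}=u_i2^{v_0}+2^{v_1}$. In this case, for every $s\in[0,1]$,
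$$V_i\ge h(s)+(1-s)(\log u_i+v_0)+sv_1.$$
We take $s=W/P$ when $X_i=1$. When $X_i=0$, we bound the maximum from below by the average of $v_0$ and $v_1$ with weights proportional to $1-P-Q+W$ and $Q-W$. These are nonnegative and their sum is $1-P$. Altogether, the conditional expectation of $V_i$ is at least
\begin{multline*}
Ph(W/P)+(P-W)(\log u_i+v_0)+Wv_1+(1-P-Q+W)v_0+(Q-W)v_1\\
=Ph(W/P)+(P-W)\log u_i+(1-Q)v_0+Qv_1.
\end{multline*}
The last two terms are the conditional expectation of $V_{i+1}$. Taking expectations and summing over $i$, we get
$$\E V_1\ge\sum_{i=1}^m\Big(\E\big[P_ih(W_i/P_i)\big]+(p_i-\E W_i)\log u_i\Big).$$
Substitute this and \eqref{start} into \eqref{weighted}, and take the infimum over $u_1,\dots,u_m$ using \eqref{gibbs}. The result is \eqref{sideA}.
\end{proof}

The rule $w=PQ$ with $J=\emptyset$ gives back \eqref{pack} combined with \eqref{shearer}. A better rule gains at the elements where $P_i$ and $Q_i$ both lie strictly between $0$ and $1$. It will be essential that \emph{$P_i$ and $Q_i$ are independent}, which holds because one is a function of $X$ and the other a function of $Y$.

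\subsection{Choosing the order}

The size of the pair can be expressed through the same variables $P_i$ and $Q_i$, by the chain rule. The next definition describes the worst contribution of an element at which both of them may be undecided.

\begin{defi}
For a rule $w$, let $M_w(p,q)$ be the supremum of
$$3\,\E\big[h(P)+h(Q)\big]-2\,\E\big[Ph(W/P)+Qh(W/Q)\big]+2h(p-\E W)+2h(q-\E W)$$
over all independent random variables $P,Q$ with finitely many values in $[0,1]$ and with means $p,q$. Here $W=w(P,Q)$. Put
\begin{align*}
F_w(p,q)={}&2pq\big(\tau(p)+\tau(q)\big)+2(p\bar q+q\bar p)\,\ell(p,q)\\
&+p\bar q(3-2q)h(p)+q\bar p(3-2p)h(q)+\bar p\bar q\,M_w(p,q).
\end{align*}
\end{defi}

\begin{thm}\label{sum}
For every rule $w$ and every recovering pair $(\cA,\cB)$ on $[n]$,
$$5\log(|\cA||\cB|)\le\sum_{i=1}^nF_w(p_i,q_i).$$
\end{thm}
\begin{proof}
Fix $A^*\in\cA$ and $B^*\in\cB$, and split the ground set into
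$$J=A^*\cap B^*,\quad I_1=B^*\setminus A^*,\quad I_2=[n]\setminus(A^*\cup B^*),\quad I_3=A^*\setminus B^*.$$
We apply Lemma \ref{twoends} with an order that lists $I_1$ first, then $I_2$, then $I_3$.

The set $I_1\cup I_2$ is the complement of $A^*$, so the indicators of $Y$ on it determine $Y$. Likewise, the indicators of $X$ on $I_2\cup I_3$ determine $X$. Consequently $Q_i\in\{0,1\}$ on $I_3$ and $P_i\in\{0,1\}$ on $I_1$. Moreover, the chain rule gives
\begin{equation}\label{chain}
\log(|\cA||\cB|)=\sum_{i\notin J}\E\big[h(P_i)+h(Q_i)\big].
\end{equation}
Add three times \eqref{chain} to twice the sum of \eqref{sideA} and \eqref{sideB}. The left side is $5\log(|\cA||\cB|)$. We bound the contribution of each element $i$ to the right side.

If $i\in J$, the contribution is $2\tau(p_i)+2\tau(q_i)$. If $i\in I_2$, it is at most $M_w(p_i,q_i)$.

If $i\in I_3$, then $W_i=P_iQ_i$. Hence $P_ih(W_i/P_i)=0$ and $Q_ih(W_i/Q_i)=Q_ih(P_i)$. By independence, $\E W_i=p_iq_i$ and the contribution is
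$$2\ell(p_i,q_i)+(3-2q_i)\,\E h(P_i)\le2\ell(p_i,q_i)+(3-2q_i)h(p_i).$$
In the same way, the contribution of $i\in I_1$ is at most $2\ell(p_i,q_i)+(3-2p_i)h(q_i)$.

These bounds depend only on $p_i$, $q_i$ and the class of $i$. Now choose $A^*$ and $B^*$ independently and uniformly. The element $i$ lies in $J,I_1,I_2,I_3$ with probabilities $p_iq_i$, $q_i\bar p_i$, $\bar p_i\bar q_i$, $p_i\bar q_i$ respectively. Averaging completes the proof.
\end{proof}

\section{Quantifying the bound}\label{sec:quant}

It remains to find a rule for which $F_w$ is small on $K$. For an admissible triple put
$$\Phi(P,Q,w)=Ph(w/P)+Qh(w/Q)+w\log49.$$
We look for an estimate whose right side is bilinear in $P$ and $Q$, because its expectation then depends only on $p$ and $q$.

\begin{lem}\label{rule}
There is a rule $w$ such that for all $P,Q\in[0,1]$
$$h(P)+h(Q)-\tfrac23\Phi\big(P,Q,w(P,Q)\big)\le0.78+0.6(P+Q)-5.4PQ.$$
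\end{lem}
\begin{proof}
By symmetry we may assume $Q\le P$. Put
$$G(P,Q)=h(P)+h(Q)+5.4PQ-0.6(P+Q).$$
For each $(P,Q)$ we need an admissible $w$ with $G\le0.78+\frac23\Phi$.

The function $G$ is concave, because $h''<-5.77$. It therefore lies below its tangent plane $c+\alpha P+\beta Q$ at any interior point $(P_0,Q_0)$, where
\begin{gather*}
c=-\log(\bar P_0\bar Q_0)-5.4P_0Q_0,\\
\alpha=\log\frac{\bar P_0}{P_0}+5.4Q_0-0.6,\qquad\beta=\log\frac{\bar Q_0}{Q_0}+5.4P_0-0.6.
\end{gather*}
The admissible triples form a convex set. The function $\Phi$ is concave on it, since $Ph(w/P)$ is the perspective of a concave function. Suppose that we assign admissible values of $w$ to the vertices of a triangle, and that some tangent plane of $G$ is at most $0.78+\frac23\Phi$ at all three vertices. Then linear interpolation of $w$ gives the required inequality on the whole triangle.

We use the following vertices. All computed values are rounded to four decimal places.
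\begin{center}
\begin{tabular}{c|ccc|c}
&$P$&$Q$&$w$&$0.78+\frac23\Phi$\\\hline
$O$&$0$&$0$&$0$&$0.7800$\\
$z_0$&$1$&$0$&$0$&$0.7800$\\
$z_1$&$1$&$0.1$&$0.1$&$1.4670$\\
$z_2$&$1$&$0.25$&$0.25$&$2.2566$\\
$z_3$&$1$&$0.4$&$0.4$&$2.9246$\\
$z_4$&$1$&$0.6$&$0.6$&$3.6732$\\
$z_5$&$0.94$&$0.77$&$0.72$&$4.1450$\\
$z_6$&$8/9$&$8/9$&$7/9$&$4.3356$\\
$z_7$&$1$&$1$&$1$&$4.5231$
\end{tabular}
\end{center}
The next table lists seven triangles, a tangent plane for each, and the values of that plane at the three vertices.
\begin{center}\small
\begin{tabular}{c|c|rrr|ccc}
triangle&$(P_0,Q_0)$&$c$&$\alpha$&$\beta$&\multicolumn{3}{c}{values at the vertices}\\\hline
$Oz_0z_1$&$(0.420,0.026)$&$0.7649$&$0.0061$&$6.8953$&$0.7649$&$0.7710$&$1.4605$\\
$Oz_1z_2$&$(0.447,0.084)$&$0.7785$&$0.1606$&$5.2607$&$0.7785$&$1.4651$&$2.2542$\\
$Oz_2z_3$&$(0.474,0.151)$&$0.7765$&$0.3656$&$4.4508$&$0.7765$&$2.2548$&$2.9224$\\
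$Oz_3z_4$&$(0.532,0.265)$&$0.7783$&$0.6461$&$3.7446$&$0.7783$&$2.9222$&$3.6711$\\
$Oz_4z_5$&$(0.639,0.451)$&$0.7788$&$1.0116$&$3.1343$&$0.7788$&$3.6710$&$4.1431$\\
$Oz_5z_6$&$(0.691,0.636)$&$0.7791$&$1.6733$&$2.3263$&$0.7791$&$4.1433$&$4.3344$\\
$z_4z_6z_7$&$(0.960,0.850)$&$2.9744$&$-0.5950$&$2.0815$&$3.6284$&$4.2958$&$4.4610$
\end{tabular}
\end{center}
Each value is smaller than the corresponding entry of the first table by more than $0.0007$, so rounding does not matter.

The first four triangles cover the region $Q\le0.6P$. The point $z_5$ lies in the triangle $z_4z_6z_7$, so the fifth and sixth triangles cover $Oz_4z_6$. Thus the seven triangles cover the whole region $0\le Q\le P\le1$.
\end{proof}

From now on $w$ is the rule of Lemma \ref{rule}. The following claim handles the two remaining terms in the definition of $M_w$.

\begin{claim}\label{twoh}
If $d,d'\in[0,1]$ and $|d-d'|\le0.44$, then
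$$h(d)+h(d')\le2\log\tfrac87+(d+d')\log7-\frac2{\ln2}(d-d')^2.$$
\end{claim}
\begin{proof}
Let $\sigma=4(d-d')$, so that $\sigma^2<3.1$. Apply \eqref{gibbs} to $d$ with $u=e^\sigma/7$ and to $d'$ with $u=e^{-\sigma}/7$. This gives
$$h(d)+h(d')\le2\log\tfrac87+(d+d')\log7+\log\Big(1+\tfrac7{32}(\cosh\sigma-1)\Big)-\frac{\sigma^2}{4\ln2}.$$
For $\sigma^2<3.1$ the power series shows that $\cosh\sigma-1\le\sigma^2/2+\sigma^4/20$. Hence
$$1+\tfrac7{32}(\cosh\sigma-1)\le1+\frac{\sigma^2}8+\frac{\sigma^4}{128}\le e^{\sigma^2/8},$$
and the claim follows.
\end{proof}

\begin{claim}\label{Mbound}
For $(p,q)\in K$,
$$M_w(p,q)\le3.111+7.415(p+q)-16.2pq-5.77(p-q)^2.$$
\end{claim}
\begin{proof}
Apply Claim \ref{twoh} with $d=p-\E W$ and $d'=q-\E W$. The expression defining $M_w$ is then at most
$$4\log\tfrac87+(p+q)\log49-\frac4{\ln2}(p-q)^2+\E\big[3h(P)+3h(Q)-2\Phi(P,Q,W)\big].$$
By Lemma \ref{rule} and the independence of $P$ and $Q$, the expectation is at most $2.34+1.8(p+q)-16.2pq$. Finally, $4\log\frac87<0.771$ and $\log49<5.615$.
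\end{proof}

\begin{claim}\label{Fbound}
For $(p,q)\in K$ we have $F_w(p,q)<5.518$.
\end{claim}
\begin{proof}
Write $p=a+\delta$ and $q=a-\delta$, and put $b=a\bar a$ and $r=\delta^2$. Then $0.28\le a\le0.72$, and
$$pq=a^2-r,\qquad\bar p\bar q=\bar a^2-r,\qquad p\bar q+q\bar p=2(b+r).$$
Let $f(x)=x(0.28+2.88x\bar x)$ and $k(x)=(1-x)(3-2x)$. We use $\tau(p)\le0.6521+0.8074p$, Lemma \ref{ell}, inequality \eqref{quad} and Claim \ref{Mbound}. They give
\begin{align*}
F_w(p,q)\le{}&4(a^2-r)(0.6521+0.8074a)+4(b+r)(0.7571+3.474b-3.326r)\\
&+f(a+\delta)k(a-\delta)+f(a-\delta)k(a+\delta)\\
&+(\bar a^2-r)(3.111+14.83a-16.2a^2-6.88r).
\end{align*}
The right side equals $C_0+C_1r+C_2r^2$, where
\begin{align*}
C_0&=3.111+13.3164a-14.793a^2-22.2924a^3+38.016a^4-11.52a^5,\\
C_1&=10.509-27.8676a-14.312a^2+23.04a^3,\\
C_2&=-23.704-11.52a<-26.
\end{align*}
Put $a=0.36+\varepsilon$, so that $-0.08\le\varepsilon\le0.36$. With coefficients rounded to four decimal places,
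\begin{align*}
C_0&=5.5165+0.1254\varepsilon-14.6823\varepsilon^2+17.5207\varepsilon^3+17.28\varepsilon^4-11.52\varepsilon^5,\\
C_1&=-0.3032-29.2143\varepsilon+10.5712\varepsilon^2+23.04\varepsilon^3.
\end{align*}

If $0\le\varepsilon\le0.36$, then $C_1<0$. Also $17.53\varepsilon+17.28\varepsilon^2<8.6$, so
$$F_w\le C_0\le5.517+0.13\varepsilon-6\varepsilon^2<5.518.$$

If $-0.08\le\varepsilon\le0$, then $C_0\le5.517-14\varepsilon^2$ and $C_1\le31|\varepsilon|$. Hence
$$C_1r+C_2r^2\le31|\varepsilon|r-26r^2\le\frac{31^2}{104}\varepsilon^2\le10\varepsilon^2,$$
and $F_w\le5.517$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a counterexample with $n$ minimal. By Lemma \ref{minimal}, every $(p_i,q_i)$ lies in $K$. Theorem \ref{sum} and Claim \ref{Fbound} give $5\log(|\cA||\cB|)\le5.518n$. Since $5\log2.15>5.521$, this is a contradiction.
\end{proof}

\section{Concluding remarks and open problems}

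Conjecture \ref{conj} remains open. The exponential growth rate of the largest recovering pair is now known to lie in $[2,2.15]$. A different rule or different weights may lower our constant somewhat, but we do not expect such changes to reach $2$.

There are two visible losses in the argument. The first is on $J$. There we discard $Y$ altogether, because reading $X$ or $Y$ on $J$ would make the other elements more predictable.

\begin{question}
Can the terms $\tau(p_j)$ and $\tau(q_j)$ in Lemma \ref{twoends} be replaced by smaller ones that use both $p_j$ and $q_j$, without conditioning on the indicators in $J$?
\end{question}

The second loss is on $I_1$ and $I_3$, where we gain nothing over \eqref{shearer}. That inequality holds for any two families. It does not use that $\cA$ is large, or that the complement of every member of $\cA$ determines $Y$.

\begin{question}
Let $(\cA,\cB)$ be a cancellative pair with $|\cA|,|\cB|\ge2^{n/2}$ and $p_i=p<1/2$ for every $i$. By \eqref{shearer}, the average of $H(Y\cap A)$ over $A\in\cA$ is at least $p\log|\cB|$. What is the largest constant that can replace $p$ here?
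\end{question}

\end{document}
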